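\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\ceq}[1]{c^{\eq}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
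\numberwithin{equation}{section}

\title[A short proof for a non-local Fokker-Planck equation]{A short proof of well-posedness and convergence to equilibrium for a non-local Fokker-Planck equation of Becker-D\"oring type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon and Schlichting introduced a Fokker-Planck model of cluster growth on the half line, in which a conservation law determines both the drift and the boundary value. They proved that it is well posed, that solutions are $\cC^1$, and that every solution tends to the equilibrium selected by its mass. We give a short proof of this theorem, for the same coefficients and initial data and for all masses.

The tail integral of a solution satisfies an Abel equation whose kernel comes from the heat equation. Regularity therefore follows from an elementary lemma on fractional integration in time, and uniqueness from one weighted $L^1$ estimate. The long time limit is identified with an explicit test function, which shows that the mass lost to infinity cannot grow while the order parameter is negative.

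The same estimates give the algebraic and exponential rates in the subcritical case, without a logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model, well-posedness and convergence to equilibrium}
We study non-negative solutions on $\R^+=[0,\infty)$ of the Fokker-Planck equation
\begin{equation}\label{FP}
\pa_t c+\pa_x(bc)=\pa_x^2(ac),\qquad b(x,t)=a(x)\big(\theta(t)W'(x)-V'(x)\big).
\end{equation}
Here $c(x,t)$ is the density of clusters of size $x$, and $\theta(t)$ measures the supply of monomers. For constant $\theta$ the flux in \eqref{FP} vanishes on the profile
\[
\ceq{\theta}(x)=a(x)^{-1}\exp\big(\theta W(x)-V(x)\big).
\]
Given a total mass $\rho>0$, the system is closed by a conservation law and a boundary condition,
\begin{equation}\label{BC}
\theta(t)+\int_0^\infty W(x)c(x,t)\dx x=\rho,\qquad c(0,t)=\ceq{\theta(t)}(0).
\end{equation}
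Conlon and Schlichting \cite{CS} proposed \eqref{FP}, \eqref{BC} as a continuous counterpart of the Becker-D\"oring equations \cite{BD}. A related diffusive Lifshitz-Slyozov model is studied numerically in \cite{GM}.

\begin{assumption}\label{ass}
The functions $a,V,W\in\cC^2(\R^+)$ satisfy, for some $c_0,C_0>0$:
\begin{enumerate}[(a)]
\item $(|V''|+|W''|)\,a+(|V'|+|W'|)\,|a'|+|a''|\le C_0$.
\item $a>0$, $W(0)>0$ and $W$ is increasing.
\item $|V'|+|(\log a)'|=o(W')$ and $W''=o(W'^2)$ as $x\to\infty$.
\item $c_0\le aW'^2\le C_0W$.
\item $\rho_s:=\int_0^\infty W\ceq{0}\dx x<\infty$.
\end{enumerate}
\end{assumption}

All of these conditions are part of \cite[Assumption 1.1]{CS}. The \emph{excess mass}
\begin{equation}\label{excess}
e(\eta)=\rho-\eta-\int_0^\infty W\ceq{\eta}\dx x
\end{equation}
is continuous on $(-\infty,0]$ and decreases strictly from $+\infty$ to $\rho-\rho_s$. Let $\theta_\eq$ be the largest $\eta\le0$ with $e(\eta)\ge0$. Thus $e(\theta_\eq)=0$ if $\rho\le\rho_s$, and $\theta_\eq=0$ if $\rho\ge\rho_s$. Our purpose is to give a simpler proof of the main theorem of \cite{CS}.

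\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\cin\ge0$ be measurable with $\int_0^\infty W\cin\dx x<\infty$.
\begin{enumerate}[(i)]
\item The problem \eqref{FP}, \eqref{BC} has exactly one global solution with $c(\cdot,0)=\cin$.
\item The functions $c$ and $\pa_xc$ are continuous on $[0,\infty)\times(0,\infty)$. The function $\theta$ is continuous for $t\ge0$ and $\cC^1$ for $t>0$.
\item As $t\to\infty$, we have $\theta(t)\to\theta_\eq$, and $c(\cdot,t)\to\ceq{\theta_\eq}$ uniformly on bounded intervals. If $\rho\le\rho_s$, then moreover $\int_0^\infty W|c(\cdot,t)-\ceq{\theta_\eq}|\dx x\to0$.
\end{enumerate}
\end{theorem}

The three parts are proved in \S\ref{s:exist}, \S\ref{s:reg} and \S\ref{s:conv}. Solutions are understood in the weak sense of Definition~\ref{def:sol}, which is equivalent to the notion used in \cite{CS} by Lemma~\ref{lem:dual}.

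\subsection{Convergence rate to equilibrium (subcritical)}
The free energy of the system and its normalized version are
\[
\cG(c,\theta)=\int_0^\infty c\,\big(\log(ac)+V-1\big)\dx x+\frac{\theta^2}{2},\qquad
\cF_\rho(c)=\cG(c,\theta)-\cG(\ceq{\theta_\eq},\theta_\eq),
\]
where in $\cF_\rho$ one takes $\theta=\rho-\int Wc\dx x$. With little further work, our estimates also give the second main result of \cite{CS}. The proof is in \S\ref{s:rate}.

\begin{theorem}[{\cite[Theorem 1.5]{CS}}]\label{thm:rate}
In the setting of Theorem~\ref{thm:main}, let $\rho<\rho_s$, $\beta\in[0,1]$ and $k,t_0>0$. Suppose that $c_0W^{1-\beta}\le aW'^2$ and $\int_0^\infty W^{1+k\beta}\cin\dx x\le C_0$. Then for $t\ge t_0$
\[
\cF_\rho(c(\cdot,t))\le (C+\lambda t)^{-k}\quad\text{if }\beta>0,\qquad
\cF_\rho(c(\cdot,t))\le Ce^{-\lambda t}\quad\text{if }\beta=0,
\]
with $C,\lambda>0$ depending only on $a,V,W,\rho,c_0,C_0,\beta,k,t_0$.
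\end{theorem}

\begin{remark}
The statements in \cite{CS} formally include $t=0$ in the $\cC^1$ regularity of $\theta$ and in the decay estimate. The proofs there concern positive times, and this restriction is necessary. The function $\theta$ need not be differentiable at $0$ (Remark~\ref{rem:zero}), and the hypotheses allow $\cF_\rho(\cin)=\infty$.
\end{remark}

\subsection{Relation with earlier work}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in \cite{CS}. There, well-posedness comes from estimates for the adjoint equation and for exit times of the associated diffusion. Boundary regularity comes from a perturbation series for the Dirichlet Green's function, whose first two terms need a delicate analysis. Convergence comes from LaSalle's principle, supported by variational and continuity properties of the free energy and of its dissipation, and by a probabilistic tightness estimate. This last part follows the pattern set for the Becker-D\"oring equations by Ball, Carr and Penrose \cite{BCP}; see also \cite{BaC}.

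Two observations replace these tools. The first is that the tail $N(x,t)=\int_x^\infty c(y,t)\dx y$ solves an Abel equation \eqref{abel} in which no derivative of $N$ occurs. All the regularity can then be gained in the time variable, by applying one lemma three times. The second is that a single inequality \eqref{tail} prevents the excess mass from growing while $\theta$ is negative. This shows at once that $\theta(t)$ converges and that the limit is $\theta_\eq$. The free energy is needed only to bound $\theta$ and the total dissipation.

From parabolic theory we quote only the solvability of a linear problem with smooth data, stated in \S\ref{s:existproof}. The comparison of the two notions of solution in the appendix also uses the standard local gradient estimate.

Several ideas are borrowed. The reduction to $a\equiv1$, the free energy, the plan of improving $\theta$ by half a derivative at a time, and the use of exponentials of $W$ as barriers are from \cite{CS}. Tails were used by Lauren\c{c}ot and Mischler \cite{LM} to prove uniqueness for the Becker-D\"oring equations. They serve the same purpose for the Lifshitz-Slyozov equation with inflow in \cite{CHY}, and give moment bounds in \cite{CEL2}. Lemma~\ref{lem:abel} is a form of the Hardy-Littlewood theorem on fractional integrals \cite{HL}. Concave time-dependent functions of a Lyapunov function, as in Lemma~\ref{lem:barrier}, are familiar from the ergodic theory of Markov processes \cite{DFG}. Scholten \cite{Sch} also avoids weak continuity of the free energy, for a two-component Becker-D\"oring system, by a different method based on a logarithmic Sobolev inequality.

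In \S\ref{s:rate} we keep the scheme of \cite{JN,CEL1,CS}. The weighted logarithmic Sobolev inequality of \cite{CS} is replaced by an integration by parts in the spirit of \cite{BBCG}.

\subsection{Transformation to \texorpdfstring{$a\equiv1$}{a=1}}
As in \cite{CS}, we pass to the variables
\begin{equation}\label{change}
z=\int_0^x\frac{\mathrm{d}y}{\sqrt{a(y)}},\qquad \tilde c=\sqrt a\,c,\qquad \tilde W=W,\qquad \tilde V=V+\tfrac12\log a .
\end{equation}
This preserves the measure $c\dx x$, the ratio $c/\ceq\theta$, the flux $-ac\,\pa_x\log(c/\ceq\theta)$ and the free energy. It therefore turns \eqref{FP}, \eqref{BC} into the same system with $a\equiv1$. The hypotheses are preserved too (Lemma~\ref{lem:change}), so we take $a\equiv1$ from now on. Assumption~\ref{ass} then gives
\begin{equation}\label{growth}
\begin{gathered}
|V''|+|W''|\le C,\qquad c_0\le W'^2\le C_0W,\qquad |V'|\le CW',\\
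W'\le C(1+x),\qquad 1+x\le CW,\qquad V=o(W).
\end{gathered}
\end{equation}
It also gives, for every $\delta>0$, a point $x_\delta$ such that
\begin{equation}\label{far}
W''-V'W'\le\tfrac{\delta}{4}W'^2\qquad\text{for }x\ge x_\delta .
\end{equation}

We write
\[
g(t)=\ceq{\theta(t)}(0),\qquad Z=W-W(0),\qquad \cL=\pa_t+\pa_x^2+b\,\pa_x .
\]
Integrals without limits are over $(0,\infty)$ in the space variable. We fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_R=\chi(\cdot/R)$ for $R\ge1$. On time intervals where $\theta$ is bounded, \eqref{growth} yields
\begin{equation}\label{cutoff}
|b|\le CW',\qquad |\cL\chi_R|\le C\,\mathbf 1_{[R,2R]} .
\end{equation}

\section{Existence and uniqueness theorems}\label{s:exist}

\subsection{Notion of solution and results}\label{s:notion}

\begin{definition}\label{def:sol}
A \emph{solution} is a measurable family $c(t)=c(\cdot,t)$, $t\ge0$, of non-negative measures on $(0,\infty)$ such that $\int Wc(t)$ is locally bounded and, with $\theta(t)=\rho-\int Wc(t)$,
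\begin{equation}\label{weak}
\int\phi(\cdot,T)\,c(T)-\int\phi(\cdot,s)\,c(s)=\int_s^T\Big(\pa_x\phi(0,t)\,g(t)+\int\cL\phi\;c(t)\Big)\dx t
\end{equation}
for all $0\le s<T$ and all $\phi\in\cC^{2,1}(\R^+\times[s,T])$ that vanish at $x=0$ and for large $x$.
\end{definition}

Part (i) of Theorem~\ref{thm:main} consists of the next two statements.

\begin{proposition}\label{prop:exist}
There is a solution with $c(0)=\cin$. For some $\lambda=\lambda(V,W,\rho)$ it satisfies
\begin{equation}\label{apriori}
1+\int Wc(t)\le 2e^{\lambda t}\Big(1+\int W\cin\Big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:unique}
There is at most one solution with $c(0)=\cin$.
\end{proposition}

\subsection{The tail function}\label{s:tail}
The computations in this subsection use only \eqref{weak}, \eqref{cutoff} and local bounds on $g$ and $\int Wc$. They will therefore apply to approximate solutions as well.

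Replacing $\phi$ by $\chi_R\phi$ and letting $R\to\infty$, we extend \eqref{weak} to all $\phi\in\cC^{2,1}$ with $\phi(0,t)=0$ and $|\phi|+|\pa_x\phi|+|\cL\phi|\le CW$. Let $N(x,t)$ be the mass of $(x,\infty)$ under $c(t)$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int\psi\,c(t)=\psi(0)N(0,t)+\int\psi'N(\cdot,t)\qquad\text{if }\psi\in\cC^1(\R^+),\ |\psi'|\le CW'.
\end{equation}
Setting $M(t)=\int Zc(t)=\int W'N(\cdot,t)$ and taking $\phi=Z$ in \eqref{weak}, we get
\begin{equation}\label{mass}
\begin{gathered}
\int Wc(t)=W(0)N(0,t)+M(t),\\
M(T)=M(0)+\int_0^T\Big(W'(0)g+\int(W''+bW')c\Big)\dx t .
\end{gathered}
\end{equation}
In particular $M$ is locally Lipschitz. The Neumann heat kernel of the half line is
\[
K_\tau(x,y)=(4\pi\tau)^{-1/2}\big(e^{-(x-y)^2/4\tau}+e^{-(x+y)^2/4\tau}\big)\le(\pi\tau)^{-1/2}.
\]

\begin{lemma}\label{lem:duhamel}
Let $c$ be a solution with $c(0)=\cin$. For $x\ge0$ and $T>0$,
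\begin{equation}\label{duhamel}
N(x,T)=\int K_T(x,\cdot)N(\cdot,0)+\int_0^T\Big(K_{T-t}(x,0)g(t)+\int K_{T-t}(x,\cdot)\,b\,c(t)\Big)\dx t .
\end{equation}
On $\R^+\times[0,T_0]$ the function $N$ is uniformly continuous. Its modulus of continuity depends only on that of $N(\cdot,0)$, on $T_0$, and on bounds for $N(0,0)$ and $g+\int|b|c$.
\end{lemma}

\begin{proof}
The right side of \eqref{duhamel} has the stated continuity. For the first term this is clear. In the second, the times $t>T-h$ contribute $O(\sqrt h)$, while for $\tau\ge h$ the kernel is Lipschitz in $(x,\tau)$, uniformly in $y$.

Now fix $x$ and take $\phi(y,t)=\int_0^yK_{T+\ve-t}(x,z)\dx z$ in \eqref{weak}. Then $\cL\phi=bK_{T+\ve-t}(x,\cdot)$ and $\int\phi\,c=\int K_{T+\ve-t}(x,\cdot)N$. Letting $\ve\to0$ gives \eqref{duhamel} at all continuity points of the monotone function $N(\cdot,T)$, and by right continuity at all points.
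\end{proof}

By \eqref{mass} and Lemma~\ref{lem:duhamel}, the function $\theta$ of any solution is continuous on $[0,\infty)$.

\subsection{A priori estimates and proof of Proposition~\ref{prop:exist}}\label{s:existproof}
We use the following classical fact (see \cite[Theorem IV.5.2]{LSU} and the maximum principle). Let $b$ be smooth on $\R^+\times[0,T]$ and zero for large $x$. Let $g\ge0$ be smooth and zero near $t=0$, and let $0\le c(\cdot,0)\in\cC_c^\infty((0,\infty))$. Then the linear problem $\pa_tc+\pa_x(bc)=\pa_x^2c$, $c(0,t)=g(t)$ has a unique bounded smooth solution, and $c\ge0$. For large $x$ this solution solves the heat equation with zero initial data, so it decays rapidly together with its derivatives.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
\emph{Step 1: approximation.} We use Tonelli's method of a time delay. Choose $0\le\cin_n\in\cC_c^\infty((0,\infty))$ with $\int W|\cin_n-\cin|\to0$. Choose $p_n,q_n\in\cC_c^\infty(\R^+)$ converging locally uniformly to $W'$ and $V'$, with $0\le p_n\le CW'$ and $|q_n|\le CW'$. Put $\zeta_n(t)=1-\chi(nt)$, which vanishes for $t\le1/n$. Let $c_n$ solve the linear problem with initial datum $\cin_n$ and
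\[
b_n=\theta_np_n-q_n,\qquad g_n=\zeta_n\,\ceq{\theta_n}(0),\qquad
\theta_n(t)=\zeta_n(t)\Big(\rho-\int Wc_n(t-\tfrac1n)\Big).
\]
The solution up to time $j/n$ determines smooth data up to time $(j+1)/n$, so this defines $c_n$ for all $t$.

\emph{Step 2: bounds.} Since $\theta_n\le\rho$, we have the one-sided bounds $b_n\le CW'$ and $g_n\le C$ with $C=C(V,W,\rho)$. Let $m_n=1+\int Wc_n$. By \eqref{mass} and by \eqref{duhamel} at $x=0$,
\[
m_n(T)\le m_n(0)+C\int_0^T\big(1+(T-t)^{-1/2}\big)m_n(t)\dx t .
\]
Choose $\lambda$ with $C\int_0^\infty(1+\tau^{-1/2})e^{-\lambda\tau}\dx\tau\le\frac12$. Multiplying by $e^{-\lambda T}$ and taking the supremum over a bounded interval gives $m_n(T)\le2e^{\lambda T}m_n(0)$. So $\theta_n$ is locally bounded, uniformly in $n$.

Next let $\phi_R=Z^2/(R+Z)$, and let $\cL_n$ be the operator $\cL$ with drift $b_n$. Then $\phi_R'(0)=0$ and
\[
\cL_n\phi_R=\frac{Z(Z+2R)}{(R+Z)^2}(W''+b_nW')+\frac{2R^2W'^2}{(R+Z)^3}\le C\,\frac{1+Z^2}{R+Z}\le C\Big(\phi_R+\frac1R\Big).
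\]
Gronwall's lemma gives $\int\phi_Rc_n(t)\le e^{Ct}(\int\phi_R\cin_n+1/R)$. Since $Z\le2\phi_R$ where $Z\ge R$,
\begin{equation}\label{UI}
\lim_{R\to\infty}\ \sup_n\ \sup_{t\le T}\int_{\{Z\ge R\}}Wc_n(t)=0 .
\end{equation}

\emph{Step 3: limit.} By Lemma~\ref{lem:duhamel} and the Arzel\`a-Ascoli theorem, a subsequence of the tails $N_n$ converges locally uniformly on $\R^+\times[0,\infty)$. The limit is the tail of a family of measures $c(t)$. By \eqref{fubini}, $\int\psi c_n(t)\to\int\psi c(t)$ locally uniformly in $t$ for $\psi\in\cC_c^1(\R^+)$. By \eqref{UI} this extends to all continuous $\psi=O(W)$. Hence $\theta_n(t)\to\rho-\int Wc(t)$ for $t>0$. Dominated convergence now gives \eqref{weak}, and \eqref{apriori} follows from Step 2.
\end{proof}

\subsection{A weighted estimate for tails and proof of Proposition~\ref{prop:unique}}
Here we use Theorem~\ref{thm:reg} below, whose proof depends only on \S\ref{s:tail}. It shows that for $t>0$ the tail of any solution satisfies, classically,
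\[
\pa_tN=\pa_x^2N-b\,\pa_xN,\qquad \pa_xN(0,t)=-g(t).
\]

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $c_1,c_2$ be two solutions, and work on a bounded time interval. The difference $v=N_1-N_2$ vanishes at $t=0$ and solves
\[
\pa_tv=\pa_x^2v-b_1\pa_xv+(\theta_1-\theta_2)W'c_2,\qquad \pa_xv(0,t)=g_2-g_1 .
\]
Let $0\le\psi\in\cC_c^2(\R^+)$. Multiply by $\psi v/\sqrt{v^2+\ve}$, integrate by parts, drop the non-positive term containing $(\pa_xv)^2$, and let $\ve\to0$. This gives
\begin{multline}\label{kato}
\int\psi|v(\cdot,T)|\le\int_0^T\Big(\psi(0)|g_1-g_2|+(\psi'+b_1\psi)(0,t)\,|v(0,t)|\\
+\int\pa_x(\psi'+b_1\psi)\,|v|+|\theta_1-\theta_2|\int\psi W'c_2\Big)\dx t .
\end{multline}
We take $\psi=\omega\chi_R$ with
\[
\omega(x)=W(x+1)-W(x)+e^{-\mu x},\qquad\mu>0 .
\]
By \eqref{growth}, we have $W'/C\le\omega\le CW'$ and $\omega'(0)\le C-\mu$, with $C$ independent of $\mu$. Also $\omega'$ and $\omega''$ are bounded, so $|\pa_x(\psi'+b_1\psi)|\le C_\mu\omega$ uniformly in $R$. The function $d(t)=\int\omega|v(\cdot,t)|\le C(M_1+M_2)$ is bounded, and \eqref{mass} gives
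\[
|g_1-g_2|+|\theta_1-\theta_2|\le C\big(|v(0,t)|+d(t)\big).
\]
Letting $R\to\infty$ in \eqref{kato}, we obtain
\[
d(T)\le(C-\mu)\int_0^T|v(0,t)|\dx t+C_\mu\int_0^Td(t)\dx t ,
\]
where $C$ still does not depend on $\mu$. Choose $\mu\ge C$. Then $d\equiv0$ by Gronwall's lemma.
\end{proof}

\section{Regularity theory}\label{s:reg}

\subsection{Strategy and results}
The time derivative of $N$ is the flux $bc-\pa_xc$. Once the flux is known to be continuous, $c$ solves an ordinary differential equation in $x$ and is $\cC^1$ up to the boundary. So it is enough to prove regularity in time. The following statement contains part (ii) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:reg}
Let $c$ be a solution with $c(0)=\cin$. Then $\theta$ is $\cC^1$ on $(0,\infty)$, and $c(t)$ has a density for $t>0$. The functions $c$, $\pa_xc$ and $J:=\pa_tN$ are continuous on $\R^+\times(0,\infty)$, and
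\[
J=bc-\pa_xc,\qquad c(0,t)=g(t).
\]
For $t\ge t_0>0$,
\begin{equation}\label{poly}
|\theta'(t)|\le C,\qquad c(x,t)+|\pa_xc(x,t)|+|J(x,t)|\le C(1+x)^5,
\end{equation}
where $C$ depends only on $V,W,\rho,t_0$ and a bound for $|\theta|$ on $[t-t_0,t+t_0]$.
\end{theorem}

The gain of regularity comes from the next lemma.

\begin{lemma}\label{lem:abel}
Let $X,Y$ be Banach spaces. Let $\Gamma(\tau):Y\to X$ be bounded operators, $\cC^1$ in $\tau>0$, with $\|\Gamma(\tau)\|+\tau\|\Gamma'(\tau)\|=O(\tau^{-1/2})$ as $\tau\to0$. Let $F:[0,T]\to Y$ be continuous, and locally $\cC^\gamma$ on $(0,T)$ for some $\gamma\in[0,1)$. Then
\[
U(t)=\int_0^t\Gamma(t-s)F(s)\dx s
\]
is locally $\cC^{\gamma+1/2}$ on $(0,T)$ if $\gamma<\frac12$, and $\cC^1$ on $(0,T)$ if $\gamma>\frac12$. The corresponding norm of $U$ on a compact interval $I\subset(0,T)$ is controlled by $\sup\|F\|$ and the $\cC^\gamma$ norm of $F$ on a neighborhood of $I$.
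\end{lemma}

\subsection{Proofs of Lemma~\ref{lem:abel} and Theorem~\ref{thm:reg}}

\begin{proof}[Proof of Lemma~\ref{lem:abel}]
If $F$ vanishes near $I$, then $U\in\cC^1(I)$ by differentiation under the integral. Using a smooth cut-off, we may therefore assume that $F\in\cC^\gamma(\R)$ is supported in $(0,T)$. We may also take $\Gamma(\tau)=0$ for $\tau\le0$ and for $\tau\ge2T$. As $\Gamma(\cdot+h)-\Gamma$ has integral zero,
\[
U(t+h)-U(t)=\int_\R\big(\Gamma(\tau+h)-\Gamma(\tau)\big)\big(F(t-\tau)-F(t)\big)\dx\tau .
\]
The range $\tau\le2|h|$ contributes $O(|h|^{\gamma+1/2})$. For $\tau>2|h|$ the integrand is $O(|h|\tau^{\gamma-3/2})$. If $\gamma<\frac12$, the total is $O(|h|^{\gamma+1/2})$. If $\gamma>\frac12$, dominated convergence shows that $U'(t)$ exists, equals $\int_0^{2T}\Gamma'(\tau)(F(t-\tau)-F(t))\dx\tau$, and is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
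Apply \eqref{fubini} to the last integral in \eqref{duhamel}. This gives
\begin{equation}\label{abel}
N(\cdot,t)=\int K_t(\cdot,y)N(y,0)\dx y+\int_0^t\Gamma(t-s)F(s)\dx s,
\end{equation}
where
\begin{align*}
F&=(F_0,F_1,F_2)=\big(g+(bN)|_{x=0},\ bN,\ N\pa_xb\big),\\
\Gamma(\tau)F&=K_\tau(\cdot,0)F_0+\int\big(\pa_yK_\tau(\cdot,y)F_1(y)+K_\tau(\cdot,y)F_2(y)\big)\dx y .
\end{align*}
Let $X_m$ be the space of continuous functions on $\R^+$ with finite norm $\sup_x(1+x)^{-m}|f(x)|$, and let $Y_m=\R\times X_m\times X_m$. We have $1+y\le(1+x)(1+|x-y|)$ and
\[
|\pa_\tau^j\pa_y^iK_\tau(x,y)|\le C_{ij}\,\tau^{-j-(i+1)/2}e^{-(x-y)^2/8\tau}.
\]
Hence $\Gamma:Y_m\to X_m$ satisfies the hypothesis of Lemma~\ref{lem:abel} for every $m\ge0$, and the first term in \eqref{abel} is a smooth function of $t>0$ with values in $X_0$.

The drift and $g$ depend on time only through $\theta$, and $\theta=\rho-W(0)N(0,\cdot)-M$ with $M$ locally Lipschitz. So by \eqref{growth}, if $N$ is locally $\cC^\gamma$ in time with values in $X_m$, where $\gamma<1$, then $F$ is locally $\cC^\gamma$ with values in $Y_{m+1}$. By Lemma~\ref{lem:duhamel}, $F$ is continuous on $[0,\infty)$ with values in $Y_1$. We apply Lemma~\ref{lem:abel} with $\gamma=0$, $\frac14$ and $\frac34$ in turn, and find, locally on $(0,\infty)$,
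\[
N\in\cC^{1/2}(X_1),\qquad N\in\cC^{3/4}(X_2),\qquad N\in\cC^1(X_3).
\]
Thus $J=\pa_tN$ is continuous and $|J|\le C(1+x)^3$.

The measures $Wc(t)$ are vaguely continuous in $t$ and have continuous total mass. Hence $\int\psi c(t)$ is continuous for every continuous $\psi=O(W)$. By \eqref{mass}, $M$ is $\cC^1$, and so $\theta$ is $\cC^1$ for $t>0$.

Finally, take $\phi(x)=\int_0^x\psi$ with $\psi\in\cC_c^1(\R^+)$ in \eqref{weak} and differentiate in time:
\[
\int\psi J=\psi(0)g+\int(\psi'+b\psi)\,c\qquad\text{for all }t>0 .
\]
This says that $\int\psi'c=\int\psi'\hat c\dx x$, where
\[
\hat c(x,t)=g+\int_0^xbc-\int_0^xJ=g+(bN)(0,t)-(bN)(x,t)+\int_0^x(N\pa_yb-J)\dx y .
\]
Since $\psi'$ is an arbitrary function in $\cC_c(\R^+)$, the function $\hat c$ is the density of $c$. The second expression shows that it is continuous and $O((1+x)^4)$. The first then gives $c(0,t)=g(t)$ and $\pa_xc=bc-J$.

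The bounds above involve the solution only through $\sup|\theta|$ and $N\le(\rho-\theta)/W(0)$. Running the argument on $[t-t_0,t+t_0]$, with initial datum $c(t-t_0)$, therefore gives \eqref{poly}.
\end{proof}

\begin{remark}\label{rem:zero}
If $\cin=0$, then $g-\int|b|c\to\ceq\rho(0)>0$ as $t\to0$. By \eqref{duhamel}, $\theta(0)-\theta(t)\ge W(0)N(0,t)\ge\sqrt t/C$ for small $t$. So $\theta$ is not differentiable at $0$.
\end{remark}

\section{Convergence to equilibrium}\label{s:conv}

\subsection{The energy--dissipation inequality}
Let $u=c/\ceq{\theta(t)}$, so that $u(0,t)=1$ and $J=-\ceq\theta\pa_xu$. We abbreviate $\cG(t)=\cG(c(t),\theta(t))$. It will be enough to keep the following part of the dissipation:
\[
\cD(t)=\int\frac{(\pa_xu)^2}{1+u}\,\ceq\theta .
\]

\begin{lemma}\label{lem:energy}
For $0<s<T$, the value $\cG(s)$ is finite and $\cG(T)+\int_s^T\cD\dx t\le\cG(s)$.
\end{lemma}

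\begin{proof}
By \eqref{poly} and \eqref{growth} we have $\log c\le CW$ for $t\in[s,T]$. Together with $-c\log c\le xc+e^{-x}$, this gives
\begin{equation}\label{clogc}
c\,|\log c|+c\,|\log u|\le C(Wc+e^{-x}).
\end{equation}
In particular $\cG$ is finite.

For $0<\ve\le1$ let $\Psi(u)=\int_0^u\log\frac{r+\ve}{1+\ve}\dx r$ and $H(x,t,c)=\chi_R\,\ceq{\theta(t)}\Psi(c/\ceq{\theta(t)})$. To differentiate $\int H$, write
\[
H(x,t,c(x,t+h))-H(x,t,c(x,t))=A_h(x)\big(c(x,t+h)-c(x,t)\big),
\]
where $A_h$ is the mean of $\pa_cH$ between the two values of $c$. By \eqref{fubini}, the integral of this expression is $\int_t^{t+h}\big(A_h(0)J(0,\tau)+\int A_h'J(\cdot,\tau)\big)\dx\tau$. As $h\to0$, $A_h$ tends in $\cC^1$ to $\chi_R\Psi'(u)$, which vanishes at $x=0$. Therefore
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\chi_R\ceq\theta\Psi(u)
&=\int\pa_tH+\int\pa_x\big(\chi_R\Psi'(u)\big)J\\
&=\theta'\int\chi_RW\ceq\theta\big(\Psi(u)-u\Psi'(u)\big)
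-\int\chi_R\frac{(\pa_xu)^2}{u+\ve}\ceq\theta+\int(\cL\chi_R)\,\ceq\theta\Psi(u).
\end{align*}
The last term comes from one integration by parts, since $\pa_x(\chi_R'\ceq\theta)=\ceq\theta\cL\chi_R$.

Integrate over $[s,T]$, use $u+\ve\le1+u$, and let $\ve\to0$. Then $\ceq\theta\Psi(u)\to c(\log u-1)$ and $\ceq\theta(\Psi(u)-u\Psi'(u))\to-c$, locally uniformly. Next let $R\to\infty$. The term with $\cL\chi_R$ disappears by \eqref{cutoff} and \eqref{clogc}, and we are left with
\[
\Big[\int c(\log u-1)\Big]_s^T+\int_s^T\cD\dx t\le-\int_s^T\theta'(\rho-\theta)\dx t=\Big[\tfrac12(\rho-\theta)^2\Big]_s^T .
\]
This is the claim, because $\int c(\log u-1)-\frac12(\rho-\theta)^2=\cG-\frac12\rho^2$.
\end{proof}

\begin{corollary}\label{cor:local}
Fix $t_0>0$. Then $\sup_{t\ge0}|\theta(t)|$, $\cG(t_0)$ and $\int_{t_0}^\infty\cD\dx t$ are at most $C$, and \eqref{poly} holds with one constant for all $t\ge t_0$. For each $L>0$,
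\begin{equation}\label{local}
\sup_{[0,L]}\big|c(\cdot,t)-\ceq{\theta(t)}\big|^2\le C_L\,\cD(t)\qquad\text{for }t\ge t_0,
\end{equation}
and the left side tends to $0$ as $t\to\infty$. The constants depend on $\cin$ only through a bound for $\int W\cin$.
\end{corollary}

\begin{proof}
The estimate \eqref{apriori} bounds $\theta$ on $[0,2t_0]$, and then \eqref{poly} and \eqref{clogc} bound $\cG(t_0)$. Since $c(\log c+V-1)\ge-e^{-V}$, we have $\cG\ge\frac12\theta^2-\int e^{-V}$. So Lemma~\ref{lem:energy} bounds $\theta$ and $\int_{t_0}^\infty\cD\dx t$, and \eqref{poly} is uniform. In particular $u$, $\ceq\theta$ and $1/\ceq\theta$ are bounded on $[0,L]\times[t_0,\infty)$. Now \eqref{local} follows from $u-1=\int_0^x\pa_yu$ and the Cauchy-Schwarz inequality.

For each $x$, the function $t\mapsto\int_0^x(c-\ceq\theta)$ is square integrable on $[t_0,\infty)$ by \eqref{local} and Lipschitz by \eqref{poly}. Hence it tends to $0$. Since $c-\ceq\theta$ is Lipschitz on $[0,L]$, uniformly in $t$, it tends to $0$ uniformly there.
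\end{proof}

\subsection{Control of large clusters}

\begin{lemma}\label{lem:barrier}
Let $E\in\cC^2(\R^+)$ increase from $E(0)=0$ to $\infty$. Suppose that $\cL E\le A-\kappa E$ for $t\in[s,T]$, where $A\ge0$ and $\kappa\in\R$. Let $\Phi\in\cC^2(\R^+)$ be concave and non-decreasing with $\Phi(0)=0$. Then
\[
\int\Phi(E)\,c(T)\le\int\Phi\big(e^{-\kappa(T-s)}E\big)\,c(s)+\big(A+E'(0)\ceq\rho(0)\big)\Phi'(0)\int_0^{T-s}e^{-\kappa\tau}\dx\tau .
\]
\end{lemma}

\begin{proof}
Replacing $\Phi'$ by $\chi_R\Phi'$ and using monotone convergence, we may assume that $\Phi$ is eventually constant. Then $\phi=\Phi(e^{-\kappa(T-t)}E)$ is allowed in \eqref{weak}. By concavity,
\[
\cL\phi\le\Phi'\big(e^{-\kappa(T-t)}E\big)\,e^{-\kappa(T-t)}(\kappa E+\cL E)\le A\,\Phi'(0)\,e^{-\kappa(T-t)} .
\]
Also $\pa_x\phi(0,t)=E'(0)\Phi'(0)e^{-\kappa(T-t)}$ and $g\le\ceq\rho(0)$. Inserting these bounds in \eqref{weak} gives the inequality with $A\sup_{[s,T]}\int c(t)$ in the place of $A$. We always understand the constant $A$ in the conclusion to include this factor. It is bounded uniformly in $s$ and $T$, because $\int c\le(\rho-\theta)/W(0)\le C$ by Corollary~\ref{cor:local}.
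\end{proof}

We apply the lemma to $E_\delta=e^{\delta Z/2}-1$ with $\delta>0$. Whenever $\theta(t)\le-\delta$, \eqref{far} gives
\[
\cL E_\delta\le\tfrac\delta2(1+E_\delta)\big(W''-V'W'-\tfrac\delta2W'^2\big)\le A_\delta-\kappa E_\delta,\qquad\kappa=\tfrac18c_0\delta^2 .
\]
Hence, with $C_\delta$ independent of $s$, $T$ and $\Phi$,
\begin{equation}\label{tail}
\int\Phi(E_\delta)\,c(T)\le\int\Phi\big(e^{-\kappa(T-s)}E_\delta\big)\,c(s)+C_\delta\Phi'(0)\qquad\text{if }\theta\le-\delta\text{ on }[s,T].
\end{equation}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Suppose that $t_n\to\infty$ and $\theta(t_n)\to\eta$. By Corollary~\ref{cor:local}, $c(\cdot,t_n)\to\ceq\eta$ locally uniformly. Fatou's lemma gives $\int W\ceq\eta\le\rho-\eta$. Since $V=o(W)$, this forces $\eta\le0$, and it says that $e(\eta)\ge0$. As $\theta$ is bounded, we conclude that $\limsup_{t\to\infty}\theta(t)\le\theta_\eq$.

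Along the same sequence, if $\psi$ is continuous and $\psi/W\to\ell$ at infinity, then
\begin{equation}\label{limit}
\int\psi\,c(t_n)=\int(\psi-\ell W)\,c(t_n)+\ell\big(\rho-\theta(t_n)\big)\longrightarrow\int\psi\,\ceq\eta+\ell\,e(\eta),
\end{equation}
because $\psi-\ell W=o(W)$ and $\int Wc$ is bounded.

Let $\alpha=\liminf_{t\to\infty}\theta(t)$, and assume that $\alpha<\theta_\eq$. Choose $\delta>0$ with $\alpha<-\delta<\theta_\eq$, so that
\begin{equation}\label{contra}
e(\alpha)>e(-\delta)>0 .
\end{equation}
Take $T_n\to\infty$ with $\theta(T_n)\to\alpha$. We use \eqref{tail} with $T=T_n$ and $\Phi(z)=\log(1+rz)$, where $0<r\le1$. The function $\psi_r=\log(1+rE_\delta)$ satisfies $0\le\psi_r\le\delta W/2$, and $\psi_r/W\to\delta/2$ at infinity. By \eqref{limit}, the left side of \eqref{tail} has a limit which is at least $\frac\delta2e(\alpha)$. There are two cases.

If $\theta\le-\delta$ on some half line $[s,\infty)$, then the integral on the right of \eqref{tail} tends to $0$ by dominated convergence. Hence $\frac\delta2e(\alpha)\le C_\delta r$.

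Otherwise, for large $n$ there is a last time $s_n<T_n$ with $\theta(s_n)=-\delta$, and $s_n\to\infty$. With $s=s_n$, the integral on the right of \eqref{tail} is at most $\int\psi_rc(s_n)$. So \eqref{limit} gives
\[
\tfrac\delta2e(\alpha)\le\int\psi_r\,\ceq{-\delta}+\tfrac\delta2e(-\delta)+C_\delta r .
\]

Letting $r\to0$, we get $e(\alpha)\le0$ in the first case and $e(\alpha)\le e(-\delta)$ in the second. Both contradict \eqref{contra}. Thus $\theta(t)\to\theta_\eq$, and $c(\cdot,t)\to\ceq{\theta_\eq}$ locally uniformly. If $\rho\le\rho_s$, then $\int Wc(t)\to\rho-\theta_\eq=\int W\ceq{\theta_\eq}$, and Scheff\'e's lemma gives $\int W|c(\cdot,t)-\ceq{\theta_\eq}|\to0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Rate of convergence to equilibrium (subcritical)}\label{s:rate}

In this section the hypotheses of Theorem~\ref{thm:rate} hold, and constants depend only on the quantities listed there. We set $\delta=-\theta_\eq/3>0$, $p=1+k\beta$ and $\cF(t)=\cF_\rho(c(\cdot,t))$.

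\subsection{Basic estimates for the free energy, the dissipation and the moments}
Let $\cH(c|\bar c)=\int(c\log(c/\bar c)-c+\bar c)\ge0$. For $\eta\le0$, the conservation law gives
\[
\cG(c,\theta)=\cH(c|\ceq\eta)+\tfrac12(\theta-\eta)^2+\Lambda(\eta),\qquad\Lambda(\eta)=\rho\eta-\tfrac12\eta^2-\int\ceq\eta .
\]
Since $\Lambda'=e$, the maximum of $\Lambda$ is $\Lambda(\theta_\eq)=\cG(\ceq{\theta_\eq},\theta_\eq)$. Taking $\eta=\theta_\eq$ and then $\eta=\theta$, we obtain
\begin{equation}\label{FH}
\cF\ge0,\qquad\text{and}\qquad\cF\le\cH(c|\ceq\theta)\quad\text{if }\theta\le0 .
\end{equation}

\begin{lemma}\label{lem:diss}
Let $t\ge t_0$ and $f=\sqrt{1+u}-\sqrt2$.
\begin{enumerate}[(a)]
\item If $\theta(t)\ge-2\delta$, then $\cD(t)\ge1/C$.
\item If $\theta(t)\le-\delta$, then $\int W'^2f^2\ceq\theta\le C\,\cD(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $e(-2\delta)<0$, there is an $L$ for which $\int_0^LW\ceq{-2\delta}-\rho-2\delta$ is positive. This number is a lower bound for $\int_0^LW(\ceq\theta-c)$, so \eqref{local} gives the claim.

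(b) We have $f(0,t)=0$ and $\cD=4\int(\pa_xf)^2\ceq\theta$. The integral of $\pa_x(W'f^2\ceq\theta)$ over $[0,R]$ is non-negative, and $\pa_x(W'\ceq\theta)=(W''-V'W'+\theta W'^2)\ceq\theta$. So \eqref{far} gives
\[
\frac\delta2\int_0^RW'^2f^2\ceq\theta\le C\int_0^{x_\delta}f^2\ceq\theta+2\int_0^RW'|f\,\pa_xf|\,\ceq\theta .
\]
The first term on the right is at most $C\cD$, by \eqref{local} and $|f|\le|u-1|$. Apply Young's inequality to the second term and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:moment}
For all $t\ge0$ we have $\int W^pc(t)\le C$.
\end{lemma}

\begin{proof}
Recall that $\int c\le C$. Since $\cL W^p\le CW^p$, Lemma~\ref{lem:barrier} applies with $E=W^p-W(0)^p$, $\Phi(z)=z$ and a negative $\kappa$. It shows that $1+\int W^pc$ grows at most by a fixed factor on any interval of length at most $1+t_0$. The same is true on any interval, however long, on which $\theta\le-\delta$. This follows from \eqref{tail} with the concave function $\Phi(z)=\log^p(e^p+z)-p^p$, for which $1+\Phi(E_\delta)$ is comparable to $W^p$.

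Suppose that $\theta>-\delta$ somewhere in $I_j=[t_0+j,t_0+j+1]$. As $\theta'$ is bounded, $\theta\ge-2\delta$ on a subinterval of length $1/C$. Then $\int_{I_j}\cD\dx t\ge1/C$ by Lemma~\ref{lem:diss}(a). By Corollary~\ref{cor:local}, this happens for at most $C$ integers $j\ge0$. So $[0,\infty)$ is a union of at most $C$ intervals of the two kinds above.
\end{proof}

\subsection{Quantitative long-time behavior: proof of Theorem~\ref{thm:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $t\ge t_0$, and suppose first that $\theta(t)\le-\delta$. For all $u\ge0$,
\[
u\log u-u+1\le C\big(\sqrt{1+u}-\sqrt2\big)^2(1+\log_+u),
\]
as one sees by comparing the two sides near $u=1$ and at infinity. By \eqref{poly}, $\log_+u\le CW$. So \eqref{FH} and H\"older's inequality give
\[
\cF\le C\int Wf^2\ceq\theta\le C\Big(\int W^{1-\beta}f^2\ceq\theta\Big)^{\frac k{k+1}}\Big(\int W^pf^2\ceq\theta\Big)^{\frac1{k+1}} .
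\]
By Lemma~\ref{lem:diss}(b), $\int W^{1-\beta}f^2\ceq\theta\le C\cD$. The last integral is bounded by Lemma~\ref{lem:moment}, since $f^2\ceq\theta\le c+3\ceq{-\delta}$. Hence $\cF^{1+1/k}\le C\cD$. If $\beta=0$, the first inequality already gives $\cF\le C\cD$.

When $\theta(t)>-\delta$, the same two estimates follow from Lemma~\ref{lem:diss}(a) and $\cF(t)\le\cF(t_0)\le C$.

By Lemma~\ref{lem:energy}, $\cF$ is non-increasing and $\cF'\le-\cD$ almost everywhere. So, as long as $\cF>0$, the non-decreasing function $\cF^{-1/k}$ has derivative at least $\lambda>0$ almost everywhere on $[t_0,\infty)$. If $\beta=0$, the same holds for $-\log\cF$. Integrating from $t_0$, using $\cF(t_0)\le C$ and adjusting the constants proves the theorem.
\end{proof}

\appendix

\section{Auxiliary results and calculations}

\begin{lemma}\label{lem:change}
The map $x\mapsto z$ in \eqref{change} is a $\cC^3$ diffeomorphism of $\R^+$. The functions $\tilde V,\tilde W$ satisfy Assumption~\ref{ass} with $a\equiv1$, and $\tilde W'^2=aW'^2$.
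\end{lemma}

\begin{proof}
Since $a''$ is bounded, $a\le C(1+x)^2$, and so $z\to\infty$. With derivatives in $z$ on the left and in $x$ on the right,
\begin{align*}
\tilde W'&=\sqrt a\,W', & \tilde W''&=aW''+\tfrac12a'W',\\
\tilde V'&=\sqrt a\,\big(V'+\tfrac12(\log a)'\big), & \tilde V''&=aV''+\tfrac12a'V'+\tfrac12a''-\tfrac14a'(\log a)' .
\end{align*}
By (c) and continuity, $|(\log a)'|\le CW'$ on $\R^+$. Hence (a) bounds both second derivatives. By (c), the quotients $\tilde V'/\tilde W'$ and $\tilde W''/\tilde W'^2=W''/W'^2+(\log a)'/(2W')$ tend to $0$. Conditions (b) and (d) are immediate, and (e) follows from $e^{-\tilde V}\dx z=a^{-1}e^{-V}\dx x$.
\end{proof}

In \cite[Definition 2.1]{CS}, solutions are defined by duality. One asks that $\theta$ be continuous, that the conservation law hold, and that
\begin{equation}\label{dual}
\int w_0\,c(T)=\int w(\cdot,0)\,\cin+\int_0^T\pa_xw(0,t)\,g(t)\dx t
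\end{equation}
for all $T>0$ and $w_0\in\cC_0(\R^+)$. Here $w$ is the bounded classical solution of $\cL w=0$ for $t<T$, with $w(0,t)=0$ and $w(\cdot,T)=w_0$ on $(0,\infty)$.

\begin{lemma}\label{lem:dual}
This notion of solution is equivalent to Definition~\ref{def:sol}.
\end{lemma}

\begin{proof}
We use the local gradient estimate, a consequence of the local $L^p$ estimates in \cite[\S IV.10]{LSU} and scaling. Suppose that $\cL w=0$ and $|b|\le B/r$ in $Q=\{y>0:|y-x|<r\}\times[t,t+r^2)$, and that $w=0$ at $y=0$. Then $\pa_xw$ is continuous up to $y=0$, and $|\pa_xw(x,t)|\le C_Br^{-1}\sup_Q|w|$. Choosing $1/r=W'(x)+(T-t)^{-1/2}$, we find $|\pa_xw|\le CW'(T-t)^{-1/2}$.

Let $c_n\to c$ be the approximations of \S\ref{s:existproof}. Integration by parts gives
\[
\int w_0\,c_n(T)=\int w(\cdot,0)\,\cin_n+\int_0^T\Big(\pa_xw(0,t)\,g_n+\int(b_n-b)\,\pa_xw\;c_n\Big)\dx t .
\]
The last term tends to $0$, by \eqref{UI} and $W'^2\le C_0W$. So the unique solution in the sense of Definition~\ref{def:sol} satisfies \eqref{dual}.

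Conversely, let $(\bar c,\theta)$ be a non-negative solution in the sense of \cite{CS}. Repeat the construction of \S\ref{s:existproof} with prescribed smooth functions $\theta_n\le\rho$ that converge locally uniformly to $\theta$. The limit $c$ satisfies both \eqref{weak} and \eqref{dual} for this $\theta$. Since \eqref{dual} determines $c(T)$, we have $c=\bar c$. Hence $\bar c$ is a solution in the sense of Definition~\ref{def:sol}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin, A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case, \emph{Electron. Commun. Probab.} \textbf{13} (2008), 60--66.

\bibitem{BaC} J. M. Ball and J. Carr, Asymptotic behaviour of solutions to the Becker-D\"oring equations for arbitrary initial data, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{108} (1988), 109--116.

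\bibitem{BCP} J. M. Ball, J. Carr and O. Penrose, The Becker-D\"oring cluster equations: basic properties and asymptotic behaviour of solutions, \emph{Comm. Math. Phys.} \textbf{104} (1986), 657--692.

\bibitem{BD} R. Becker and W. D\"oring, Kinetische Behandlung der Keimbildung in \"ubers\"attigten D\"ampfen, \emph{Ann. Phys.} \textbf{24} (1935), 719--752.

\bibitem{CHY} J. Calvo, E. Hingant and R. Yvinec, The initial-boundary value problem for the Lifshitz-Slyozov equation with non-smooth rates at the boundary, \emph{Nonlinearity} \textbf{34} (2021), 1975--2017.

\bibitem{CEL1} J. A. Ca\~nizo, A. Einav and B. Lods, Trend to equilibrium for the Becker-D\"oring equations: an analogue of Cercignani's conjecture, arXiv:1509.07631.

\bibitem{CEL2} J. A. Ca\~nizo, A. Einav and B. Lods, Uniform moment propagation for the Becker-D\"oring equation, arXiv:1706.03524.

\bibitem{CS} J. G. Conlon and A. Schlichting, A non-local problem for the Fokker-Planck equation related to the Becker-D\"oring model, arXiv:1711.00782.

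\bibitem{DFG} R. Douc, G. Fort and A. Guillin, Subgeometric rates of convergence of $f$-ergodic strong Markov processes, \emph{Stochastic Process. Appl.} \textbf{119} (2009), 897--923.

\bibitem{GM} T. Goudon and L. Monasse, Fokker-Planck approach of Ostwald ripening: simulation of a modified Lifschitz-Slyozov-Wagner system with a diffusive correction, hal-01959069.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some properties of fractional integrals. I, \emph{Math. Z.} \textbf{27} (1928), 565--606.

\bibitem{JN} P.-E. Jabin and B. Niethammer, On the rate of convergence to equilibrium in the Becker-D\"oring equations, \emph{J. Differential Equations} \textbf{191} (2003), 518--543.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LM} Ph. Lauren\c{c}ot and S. Mischler, From the Becker-D\"oring to the Lifshitz-Slyozov-Wagner equations, \emph{J. Statist. Phys.} \textbf{106} (2002), 957--991.

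\bibitem{Sch} J. Scholten, Long time behaviour of the two-component Becker-D\"oring system, arXiv:2609.29891.

\end{thebibliography}

\end{document}
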